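\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\bnu}{\bar\nu}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\br}{br}

\title{Necessary and sufficient conditions for the exact reduction\\ of network \emph{SIR} models to finitely many equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
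We consider \emph{SIR} epidemics with two levels of mixing, whose local level is an arbitrary contact network of bounded degree, and ask when the large population limit is described exactly by finitely many differential equations. For networks of finite type, a class which contains the household-workplace model, configuration models with motifs and all quasi-transitive graphs, we prove that such a description exists for all parameter values if and only if every two-connected component of the network is finite and the infectious period is matrix-exponential. Both conditions are necessary on every network. In particular, there is no exact closure on $\Z^n$ for $n\geq2$, nor even on a ladder. For exponential infectious periods and any rates, we show that an infinite two-connected component rules out any continuous finite dimensional summary of past global contact rates which determines the future of the epidemic. Finally, we compute the minimal number of equations of the household-workplace model for generic parameters. The proofs rest on a sign rule in the moment hierarchy, which prevents its fastest modes from cancelling.
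\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A stochastic epidemic on a contact network has a very large state space, and much of network epidemiology is devoted to replacing it by a few differential equations. Sometimes this can be done with no error in the large population limit. This is the case for the household model \cite{HK}, for the configuration model \cite{Volz,DDMT,JLW}, and more generally for networks which locally resemble Galton--Watson trees \cite{CR}. Similar systems have been derived for random networks assembled from small motifs \cite{House,VMGM,RBK}. Kubasch \cite{Kubasch} proved that the model with households, workplaces and global contacts has a measure-valued limit, which reduces to $n_{\max}(n_{\max}+1)$ equations when infectious periods are exponential and structures have at most $n_{\max}$ members.

In all of these examples, the network locally consists of finite pieces glued together in a tree-like way. On lattices and other networks with overlapping loops, one resorts to approximate moment closures \cite{Keeling}, and understanding these is among the standing challenges of the field \cite{Pellis}. House \cite[Section 5]{House} observed that some form of tree-like structure underlies all the analytic approaches, and suggested that it ``may be an indispensable assumption''.

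The closest results concern closures of a prescribed form. Kiss \emph{et al.} \cite{KMSSW} and Sharkey and Wilkinson \cite{SW} showed that the moment hierarchy on a finite graph can be closed exactly at cut vertices, and that this procedure stops at the size of the largest two-connected component, or \emph{block}. Kiss, Kenah and Rempa\l a \cite{KKR} determined the degree distributions for which the pairwise closure is exact on the configuration model. Such results do not exclude a better choice of variables. For instance, the pairwise closure fails on most configuration models, whereas the equations of \cite{Volz} remain exact.
\smallskip

In this paper, we prove that tree-like structure is indeed indispensable, whatever the variables. For networks of finite type, Theorem \ref{thm:class} gives a complete answer: an exact reduction exists if and only if all blocks are finite and the infectious period is matrix-exponential. In the Markovian case, Theorems \ref{thm:width} and \ref{thm:state} establish the obstruction at fixed rates, and the latter requires no smoothness of the reduced model. Theorem \ref{thm:hw} gives the minimal dimension of the household-workplace model, and shows that the quadratic number of equations in \cite{Kubasch} cannot be avoided.

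The lower bounds are the main contribution. They start from the classical principle that a finite dimensional system has a rational linear response; see \cite{DGM} for its use in population dynamics. The moment hierarchy has infinitely many decay rates even on a regular tree, so the difficulty is to decide which of them survive in the epidemic curve. We write the linear response as a signed sum over paths in the hierarchy, and show that the leading contributions to the fastest rate available with a given number of individuals all have the same sign. This is reminiscent of the alternating signs of Mayer expansions \cite{SS}. The constructions of reduced models, on the other hand, combine known ideas: factorisation at cut vertices \cite{KN,KMSSW}, remaining infectious periods \cite{Kubasch} and Wald's identity for epidemics \cite{Ball}.
\bigskip

The model and two notions of reduction are introduced in Section \ref{sec:model}. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The law of large numbers is established in the Appendix.
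\bigskip

We end with some notation. For functions $f,g$ and a measure $\nu$ on $\R_+$, we write $\hat f(p)$ for the Laplace transform of $f$, $f*g(t)=\int_0^tf(t-a)g(a)da$ and $f*\nu(t)=\int_{[0,t]}f(t-a)\nu(da)$. An \emph{exponential polynomial} is a finite linear combination of functions $t^k\e^{\alpha t}$ with $k\in\N$ and $\alpha\in\mathbb C$. We let $(n)_a=n(n-1)\cdots(n-a+1)$, and abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Presentation of the model}
\label{sec:model}

\subsection{The epidemic and its large population limit}

A \emph{network} is a simple undirected graph whose edges carry contact rates $\lambda_{vw}=\lambda_{wv}>0$. We set $\lambda_{vw}=0$ for other pairs, and $\lambda(A,B)=\sum_{v\in A,w\in B}\lambda_{vw}$. Throughout, degrees are uniformly bounded and rates belong to a fixed finite set, for instance one rate per layer. Let $\Lambda$ be a uniform bound on $\sum_w\lambda_{vw}$.

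Consider a network $G_K$ on $K$ individuals. At time $0$, they are independently immune, infected or susceptible with probabilities $1-\rho$, $\rho\varepsilon$ and $\rho(1-\varepsilon)$, where $\rho\in(0,1]$ and $\varepsilon\in[0,1)$. Infectious periods are independent, with law $\nu$ on $(0,\infty)$ and tail $\bnu(t)=\nu((t,\infty))$, and are followed by permanent immunity. A susceptible $w$ is infected at rate $\lambda_{vw}$ by each infectious $v$, and at rate $\beta(t)I/K$ by global contacts when $I$ individuals are infectious. The function $\beta\geq0$ is piecewise continuous. It may vanish, which gives the usual network epidemic.

The limit is described by a random connected network $G$ with a root $o$. Attach to each vertex $v$ independent variables $D_v\sim\nu$ and $\xi_{vw}\sim\mathrm{Exp}(\lambda_{vw})$, one for each neighbour $w$. The passage time from $v$ to $w$ is $\xi_{vw}$ if $\xi_{vw}<D_v$, and is infinite otherwise. For a set $U$ of vertices, let $\dist_U(v,w)$ be the least passage time of a path from $v$ to $w$ within $U$, which is infinite unless $v,w\in U$. Let
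\[
N_U(t)=\#\{v:\dist_U(v,o)\leq t\},\qquad N=N_\U,
\]
where $\U$ is the set of individuals who are not initially immune. As the density of $\xi_{vw}$ is at most $\lambda_{vw}$, the expected number of self-avoiding paths with $k$ edges, a given endpoint and passage time at most $t$ is bounded by $(\Lambda t)^k/k!$. In particular, $\E[N_U(t)]\leq\e^{\Lambda t}$.

Suppose that each individual receives global contacts at a deterministic rate $u(t)\geq0$. The root escapes infection up to time $t$ if and only if no $v$ counted by $N(t)$ is initially infected or contacted before $t-\dist_\U(v,o)$. Hence it has been infected by time $t$ with probability
\begin{equation}
\label{eq:Z}
Z_u(t)=1-\E[Y_u(t)],\qquad Y_u(t)=(1-\varepsilon)^{N(t)}\exp\Big(-\int_0^tu(t-a)N(a)da\Big).
\end{equation}
Since its infection time is independent of $D_o$, the root is susceptible, infectious or immune with probabilities
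\[
s_u=\rho-Z_u,\qquad i_u=Z_u-Z_u*\nu,\qquad r_u=1-\rho+Z_u*\nu.
\]

\begin{prop}
\label{prop:lln}
The equation $u=\beta i_u$ has a unique locally bounded solution $u\geq0$. Suppose further that, for each radius, the empirical distribution of the balls of $G_K$ converges in probability to the law of the ball around $o$ in $G$. Then, for each $t$, the proportions of susceptible and infectious individuals converge in probability to $s_u(t)$ and $i_u(t)$.
\end{prop}

For this solution we drop the index $u$, and call $(s,i)$ the \emph{epidemic curve} of $(G,o)$. Laws of large numbers of this kind are well known \cite{GR,MHZ}, and a short proof is given in the Appendix.

\subsection{Reduced models}

Our first notion is that of an autonomous system with a disease-free equilibrium, such as the one in \cite{Kubasch}.

\begin{defn}
\label{def:red}
Fix all parameters except $\varepsilon$, with $\beta$ constant. An \emph{exact reduction of dimension $d$} consists of an open set $O\subset\R^d$ and of $\mathcal C^1$ maps $F:O\to\R^d$, $\Phi:O\to\R^2$ and $x_0:[0,\varepsilon_0)\to O$ with $F(x_0(0))=0$, such that for all $\varepsilon\in[0,\varepsilon_0)$ and $t\geq0$,
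\[
(s(t),i(t))=\Phi(x(t)),\qquad\text{where } x'=F(x),\quad x(0)=x_0(\varepsilon).
\]
\end{defn}

The variables need no interpretation, and $F$, $\Phi$, $x_0$ may depend on the fixed parameters in any way. The equilibrium condition excludes the trivial choice $x=(t,\varepsilon)$.

Some closures are singular at the disease-free state. Our second notion requires neither an equilibrium nor differentiability. It asks instead that the model follow changes in the global contact rate, such as those caused by an intervention.

\begin{defn}
\label{def:state}
Fix all parameters except $\beta$, with $\varepsilon>0$, and let $J\subset(0,\infty)$ be a non-empty open interval. The epidemic has a \emph{$d$-dimensional state} on $J$ if for each $T>0$ there is a map $x_T:\mathcal C([0,T],J)\to\R^d$, continuous for the uniform norm, with the following property. Whenever $x_T(\beta)=x_T(\tilde\beta)$, and $\beta,\tilde\beta$ are continued after $T$ by the same constant in $J$, the two epidemic curves coincide after $T$.
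\end{defn}

Any system $x'=F(x,\beta(t))$ with $F$ locally Lipschitz, from which the epidemic curve can be read off for all $J$-valued $\beta$, provides such a state.

\subsection{Geometry of the contact network}

A \emph{block} is a maximal connected subgraph which has no cut vertex of its own. Two edges lie in the same block if they lie on a common cycle, and the blocks of a connected graph are arranged in a tree. The blocks of a tree are its edges. By contrast, $\Z^n$ for $n\geq2$, the ladder $\Z\times\{0,1\}$, and $\Z$ with edges between first and second neighbours each consist of a single infinite block.

The \emph{width} of $(G,o)$ is the supremum of the integers $k$ such that, with positive probability, $G$ contains disjoint finite connected sets $A\ni o$ and $C$ for which $k$ vertices of $C$ have a neighbour in $A$. A tree has width at most one, and a clique of size $n$ has width $n-1$. We will see in Lemma \ref{lem:ladder} that an infinite block forces the width to be infinite.

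\begin{defn}
\label{def:type}
Consider a finite set of types and finitely many \emph{structures} $\Gamma_1,\dots,\Gamma_q$. These are connected rooted networks with typed vertices, finite or not, each having finitely many vertex orbits under the automorphisms which preserve rates and types. To each type $j$, associate a finitely supported law on $\N^q$, with generating function $\psi_j$. Start from a vertex $o$ of a given type. Each vertex independently draws $(k_1,\dots,k_q)$ according to its type, and $k_l$ new copies of $\Gamma_l$ are glued to it by their roots, for each $l$. The other vertices of these copies then do the same. The resulting network is said to be of \emph{finite type}.
\end{defn}

Every quasi-transitive network is of finite type. So are the local limits of bounded degree configuration models, with or without motifs, and of superpositions of such layers and of lattices under independent uniform relabellings. In the limit of the household-workplace model, the structures are cliques, and they are also the blocks.

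%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:results}

\subsection{Classification of the exactly reducible models}

We say that $\nu$ is \emph{matrix-exponential} if $\bnu$ is an exponential polynomial. This includes all phase-type laws. The epidemic \emph{at intensity $c>0$} is obtained by replacing all the rates $\lambda_{vw}$ by $c\lambda_{vw}$.

\begin{theorem}
\label{thm:class}
Fix $\nu$ and a constant $\beta\geq0$. If $(G,o)$ is of finite type, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an integer $d$ such that, for all $c>0$ and $\rho\in(0,1]$, the epidemic has an exact reduction of dimension $d$.
\item All blocks of $G$ are almost surely finite, and $\nu$ is matrix-exponential.
\end{enumerate}
In this case, the vector field can be chosen rational, and the system remains exact when $\beta$ depends on time. Moreover, (i) implies (ii) for every random rooted network, of finite type or not.
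\end{theorem}

For the Markovian model, the obstruction can be located at individual parameter values, and it is quantified by the width.

\begin{theorem}
\label{thm:width}
Let $(G,o)$ be any random rooted network, $\nu$ exponential and $\beta\geq0$ constant.
\begin{enumerate}[label=(\roman*)]
\item For every $\rho\in(0,1]$ and all but countably many $c>0$, the dimension of any exact reduction is at least the width of $(G,o)$.
\item If the width is infinite, then for every $c>0$ and all but countably many $\rho$, there is no exact reduction.
\end{enumerate}
\end{theorem}

For example, the standard \emph{SIR} epidemic on $\Z^2$, with no initial immunity and no global contacts, has no exact reduction outside a countable set of infection rates. With Definition \ref{def:state}, there are no exceptional parameters at all.

\begin{theorem}
\label{thm:state}
Suppose that $\nu$ is exponential and that $(G,o)$ has infinite width, for instance because it has an infinite block with positive probability. Then for all local contact rates and recovery rates, all $\rho\in(0,1]$, $\varepsilon\in(0,1)$ and every $J$, the epidemic has no finite dimensional state on $J$.
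\end{theorem}

Together with Theorem \ref{thm:class}, this shows that a Markovian epidemic on a network of finite type, at any given parameters, has a finite dimensional state if and only if all blocks are finite. As $J$ is arbitrary, it does not help to restrict attention to weak interventions.

\subsection{Minimal dimension of the household-workplace model}

For $X\in\{H,W\}$, let $\pi^X$ be the size distribution of households or workplaces, with mean $\bar n_X$ and largest size $n_X$. Let $\lambda_X$ be the contact rate within these cliques, and $\overline X$ the other layer. In the limiting network, each individual belongs to one clique of each layer, the cliques are arranged in a tree, and their sizes are independent with laws $(n\pi^X_n/\bar n_X)_n$. We take $\nu$ exponential of parameter $\gamma$.

The unknowns of the following system are two scalars $\theta,r$ and, for $1\leq a\leq n_X$, polynomials $\Psi^X_a(t,y)$ of degree at most $n_X-a$ in $y$. With $\Psi^X_{n_X+1}=0$, it reads
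\begin{subequations}
\label{eq:hw}
\begin{align}
\partial_t\Psi^X_a&=\big(\gamma-(\gamma+a\lambda_X)y\big)\Big(\partial_y\Psi^X_a-\theta\,\Psi^{\overline X}_1(t,1)\,\Psi^X_{a+1}\Big),\label{eq:hwa}\\
\theta'&=-\beta i\theta,\qquad r'=\gamma i,\qquad s=\theta\,\Psi^H_1(t,1)\Psi^W_1(t,1),\qquad i=1-s-r,
\end{align}
\end{subequations}
and the initial conditions are
\[
\theta(0)=\rho(1-\varepsilon),\qquad r(0)=1-\rho,\qquad\Psi^X_a(0,y)=\frac1{\bar n_X}\sum_{n\geq a}\pi^X_n(n)_a(1-\rho+\rho y)^{n-a}.
\]
The value of $\Psi^X_a$ at $y=\gamma/(\gamma+a\lambda_X)$ depends on neither $t$ nor $\varepsilon$, which leaves $n_X-a$ free coefficients.

\begin{theorem}
\label{thm:hw}
System \eqref{eq:hw} is an exact reduction of the household-workplace model, of dimension
\[
d_*=2+\binom{n_H}2+\binom{n_W}2.
\]
Suppose that $\gamma,\lambda_H,\lambda_W$ are algebraically independent over $\mathbb Q$, which holds for almost all rates. Then for every $\beta\geq0$ and all but countably many $\rho$, no exact reduction has dimension less than $d_*$.
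\end{theorem}

When $n_H=n_W=n_{\max}$, the system of \cite{Kubasch}, which also allows for correlated initial conditions, thus exceeds the minimum by only $2n_{\max}-2$ equations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
\label{sec:proofs}

Section \ref{sec:linear} turns lower bounds on the dimension into a count of poles. Section \ref{sec:expansion}, which is the core of the paper, produces these poles. The theorems are deduced in the remaining sections.

\subsection{Linear response of the epidemic}
\label{sec:linear}

The \emph{order} $\ord f$ of a function $f:\R_+\to\R$ is the dimension of the span of its translates $f(t+\cdot)$, $t\geq0$. We recall two classical facts.
\begin{enumerate}[label=(O\arabic*)]
\item We have $\ord f\leq d$ if and only if $\det(f(t_j+t'_k))_{0\leq j,k\leq d}=0$ for all $t_j,t'_k\geq0$. This property is thus preserved by pointwise limits and by linear changes of time. If $f$ is smooth near $0$, differentiating the determinant shows that the matrix $(f^{(j+k)}(0))_{j,k\geq0}$ then has rank at most $d$.
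\item For right-continuous $f$, we have $\ord f\leq d$ if and only if $f(t)=a^\top\e^{tM}b$ for some $d\times d$ matrix $M$ and vectors $a,b$. Indeed, translations form a continuous semigroup on the span. Equivalently, $\hat f=P/Q$ for polynomials with $\deg P<\deg Q\leq d$. In particular, $f$ has finite order if and only if it is an exponential polynomial.
\end{enumerate}

Let $g=\E[N]$ and $m=g-g*\nu$. The function $g$ is continuous, because finite passage times have no atoms.

\begin{lemma}
\label{lem:lin}
Let $\beta$ be constant. As $\varepsilon\to0$, the functions $Z/\varepsilon$ and $i/\varepsilon$ converge to the solution of
\begin{equation}
\label{eq:lin}
Z_1=g+\beta\,g*i_1,\qquad i_1=Z_1-Z_1*\nu.
\end{equation}
In particular, $i_1=m+\beta\,m*i_1$. If there is an exact reduction of dimension $d$, then $Z_1$, $i_1$ and $r_1=Z_1-i_1$ have order at most $d$.
\end{lemma}

\begin{proof}
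Let $y=\varepsilon N(t)+\beta\,(i*N)(t)$. Then $y-\min(y,y^2)\leq1-\e^{-y}\leq1-Y(t)\leq y$. The upper bound, $i\leq Z$ and Gronwall's lemma give $Z=O(\varepsilon)$ uniformly on $[0,T]$, so that $y\leq C_T\varepsilon N(T)$. By dominated convergence, $Z=\varepsilon g+\beta g*i+o(\varepsilon)$ uniformly on $[0,T]$, and Gronwall's lemma yields the convergence. Given an exact reduction, the derivative of $\Phi(x(t))$ at $\varepsilon=0$ equals $D\Phi(x_*)\e^{tDF(x_*)}x_0'(0)$, where $x_*=x_0(0)$. We conclude by (O2).
\end{proof}

The next lemma allows us to look for poles one coefficient at a time.

\begin{lemma}
\label{lem:poles}
Let $R\in(0,\infty]$, and for $z\in(0,R)$ let $f_z:\R_+\to\R$ be smooth near $0$. Suppose that there are exponential polynomials $g_n$ such that
\[
f_z^{(k)}(0)=\sum_{n\geq0}z^ng_n^{(k)}(0)\qquad\text{for all }k\geq0,\ z\in(0,R).
\]
If the functions $\hat g_n$ have more than $d$ distinct poles between them, then $\ord f_z>d$ for all but countably many $z$.
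\end{lemma}

\begin{proof}
Suppose that $\ord f_z\leq d$ for uncountably many $z$. The maximal minors of the matrix $(f_z^{(j+k)}(0))_{0\leq j\leq d,\,k\geq0}$ are analytic in $|z|<R$, so by (O1) they vanish identically. Its rows are therefore dependent over the ring of formal power series: there are $c_0,\dots,c_d\in\R[[z]]$, not all zero, such that $\sum_jc_j(z)f_z^{(j+k)}(0)=0$ for all $k$. Write $\sum_jc_j(z)p^j=\sum_lz^lP_l(p)$. After division by a power of $z$, we may assume $P_0\neq0$.

Taking the coefficient of $z^n$ shows that $\sum_{l=0}^nP_l(\partial_t)g_{n-l}$ has a vanishing Taylor series, hence vanishes. By induction, $P_0(\partial_t)^{n+1}g_n=0$ for all $n$. All poles of all the $\hat g_n$ are thus roots of $P_0$, whose degree is at most $d$.
\end{proof}

\subsection{Expansion of the linear response}
\label{sec:expansion}

In this section, $\nu$ is exponential of parameter $\gamma$. We also allow $\gamma=0$, which means that $D_v=\infty$ and $f*\nu=0$.

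\subsubsection{Histories}

A \emph{configuration} is a pair $(A,B)$ of disjoint finite sets of vertices with $B\neq\emptyset$. It stands for the event that all members of $A$ are susceptible and all members of $B$ are infectious. Its \emph{rate} is
\[
\kappa(A,B)=\gamma|B|+\lambda(A,B).
\]
For $v\in B$ and $w\notin A\cup B$, consider the following moves from $(A,B)$, each of which is allowed when its weight is positive:
\begin{center}
\begin{tabular}{lll}
a \emph{branching} & to $(A,\,B+w)$, & of weight $\lambda(A,w)$;\\
a \emph{step} & to $(A+v,\,B-v+w)$, & of weight $\lambda_{vw}$;\\
a \emph{merging} & to $(A+v,\,B-v)$, & of weight $\lambda(v,B)$.
\end{tabular}
\end{center}
Every move increases $2|A|+|B|$. A \emph{history} $\omega=(A_j,B_j)_{0\leq j\leq\ell}$ is a sequence of $\ell\geq0$ moves which starts at $(\emptyset,\{o\})$ and ends with $|B_\ell|=1$. Let $V(\omega)=A_\ell\cup B_\ell$ be its support, $\lambda(\omega)$ the product of its weights, $\br(\omega)$ its number of branchings, and $\kappa_j=\kappa(A_j,B_j)$. A history has as many mergings as branchings, and every other move than a merging adds one vertex to the support. Hence
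\begin{equation}
\label{eq:parity}
\ell+1=|V(\omega)|+\br(\omega).
\end{equation}
Define the exponential polynomial $f_\omega$ by
\begin{equation}
\label{eq:fomega}
\hat f_\omega(p)=(-1)^{\br(\omega)}\lambda(\omega)\prod_{j=0}^\ell\frac1{p+\kappa_j}.
\end{equation}

\begin{prop}
\label{prop:exp}
Let $U$ be a random set of vertices which, given $G$, is independent of the variables $D$ and $\xi$. Let $g_U=\E[N_U]$ and $m_U=g_U-g_U*\nu$. Then, for small $t\geq0$,
\begin{equation}
\label{eq:exp}
m_U(t)=\E\Big[\sum_\omega\P\big(V(\omega)\subset U\mid G\big)f_\omega(t)\Big].
\end{equation}
The right-hand side converges absolutely and uniformly on a complex disc around $0$, and $f_\omega(t)=O(t^\ell)$.
\end{prop}

\begin{proof}
Suppose first that $G$ and $U$ are deterministic, and that $U$ is finite. If $o\notin U$, both sides vanish. Otherwise, let $\P_v$ be the law of the epidemic on $U$ with $v$ as the only initial case and no global contacts, and set
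\[
x_{A,B}(t)=\sum_{v\in U}\P_v(A\text{ is susceptible and }B\text{ is infectious at time }t).
\]
Then $m_U=x_{\emptyset,\{o\}}$ and $x_{A,B}(0)=\mathbf 1_{\{|B|=1\}}$. The forward equations give the usual moment hierarchy \cite{SKWS}:
\begin{align*}
x_{A,B}'={}&-\kappa(A,B)x_{A,B}-\sum_w\lambda(A,w)x_{A,B+w}\\
&+\sum_{v\in B}\Big(\lambda(v,B)x_{A+v,B-v}+\sum_w\lambda_{vw}x_{A+v,B-v+w}\Big),
\end{align*}
where $w$ ranges over $U\setminus(A\cup B)$. The first line accounts for recoveries in $B$ and infections in $A$, and the second for the infection of the last member of $B$. Take Laplace transforms, solve for $\hat x_{A,B}$ and iterate. The iteration terminates because $2|A|+|B|$ increases, and it gives $m_U=\sum_{V(\omega)\subset U}f_\omega$.

The moves from $(A,B)$ have total weight at most $\Lambda|A\cup B|$. Histories of length $\ell$ thus have total weight at most $\Lambda^\ell\ell!$, and their rates are at most $(\gamma+\Lambda)(\ell+1)$. Writing $f_\omega$ as a convolution of $\ell+1$ exponentials, we get for complex $t$
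\[
\sum_{\omega\text{ of length }\ell}|f_\omega(t)|\leq(\Lambda|t|)^\ell\,\e^{(\gamma+\Lambda)(\ell+1)|t|}.
\]
This is summable on a disc depending only on $\gamma$ and $\Lambda$. Equation \eqref{eq:exp} extends to infinite $U$ by exhaustion, since $N_U$ is the increasing limit of its finite versions, and then to random $(G,U)$ by averaging.
\end{proof}

\subsubsection{Histories and width}

\begin{lemma}
\label{lem:geom}
\begin{enumerate}[label=(\roman*)]
\item Let $(A,B)$ be a configuration of a history $\omega$, with $A\neq\emptyset$. Then $A$ is connected and contains $o$, each vertex of $B$ has a neighbour in $A$, and $V(\omega)\setminus A$ is connected.
\item Let $A\ni o$ and $C$ be disjoint finite connected sets, and let $B\subset C$ consist of $k\geq1$ vertices having a neighbour in $A$. Then some history with support in $A\cup C$ and exactly $k-1$ branchings visits a configuration $(A',B)$ with $A'\neq\emptyset$.
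\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first move is a step from $o$. The claims on $A$ and $B$ hold after it and are preserved by every move. The last claim follows by backward induction: $V(\omega)\setminus A_\ell$ is a single vertex, and a vertex of $A_{j+1}\setminus A_j$ has a neighbour in $B_{j+1}\subset V(\omega)\setminus A_{j+1}$.

(ii) Take a spanning tree of $A$ rooted at $o$, attach each vertex of $B$ to it as a leaf, and keep only the paths from $o$ to $B$. Explore this tree from the root. At each vertex with children, step to one child and then branch to the others. This uses $k-1$ branchings and leads to a configuration $(A',B)$ with $o\in A'\subset A$.

Next, take a minimal subtree of $C$ containing $B$, so that all its leaves are in $B$. As long as it has more than one vertex, choose a leaf $v$ and let $w$ be its neighbour in the tree. Merge $v$ if $w$ belongs to the second set of the current configuration, step from $v$ to $w$ otherwise, and delete $v$ from the tree. The second set remains a subset of the tree which contains all its leaves, so it ends up as a single vertex.
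\end{proof}

The following is a form of the classical fact that an infinite, locally finite, two-connected graph contains long ladders. We include a proof.

\begin{lemma}
\label{lem:ladder}
If $G$ has an infinite block with positive probability, then its width is infinite.
\end{lemma}

\begin{proof}
Work inside an infinite block, and fix an infinite self-avoiding path starting from some $v_0$. Let $E_1=\{v_0\}$. Given a finite set $E_j$, let $C_j$ be the component of its complement which contains a tail of the path. Let $L_j$ be a finite connected subset of $C_j$ containing all vertices of $C_j$ adjacent to $E_j$, and set $E_{j+1}=E_j\cup L_j$. The sets $L_j$ are disjoint.

Fix $k\geq1$ and $v\in C_{k+1}$. By Menger's theorem, there are two paths $P,Q$ from $v_0$ to $v$ with disjoint interiors. For $j\leq k$, each of them enters $L_j$ just after its last visit to $E_j$, and $L_j$ contains neither $v_0$ nor $v$. Hence $L_j$ contains a path from $P$ to $Q$ whose interior avoids both. The union of $P$ and of these $k$ interiors is connected, and so is the interior of $Q$. These two sets are disjoint and joined by $k$ disjoint edges. Add a shortest path from $o$ to their union to whichever of them it reaches. Calling this set $A$ and the other $C$ shows that the width is at least $k$.
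\end{proof}

\subsubsection{Poles which cannot cancel}

The sum \eqref{eq:exp} has terms of both signs, even among histories with the same support. The key observation is that, at its largest rate, the sign of a history does not depend on its number of branchings.

\begin{lemma}
\label{lem:sign}
Consider a finite, non-empty linear combination with positive coefficients of functions \eqref{eq:fomega}, all with $|V(\omega)|=n$. If $\kappa$ is the largest of the $\kappa_j$ which occur, the combination has a pole at $-\kappa$. The same holds if the $\kappa_j$ are replaced by arbitrary real numbers.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ occurs $\mu\geq1$ times in $\omega$. Then $\hat f_\omega$ has a pole of order $\mu$ at $-\kappa$, where each of its other $\ell+1-\mu$ factors $(p+\kappa_j)^{-1}$ is negative. By \eqref{eq:parity}, the leading coefficient has sign
\[
(-1)^{\br(\omega)+\ell+1-\mu}=(-1)^{n-\mu}.
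\]
The terms with the largest $\mu$ therefore have leading coefficients of the same sign.
\end{proof}

As degrees are bounded and rates take finitely many values, only finitely many functions $f_\omega$ arise from histories with a given support size or a given length. Lemma \ref{lem:sign} thus applies to the expectations below.

\begin{prop}
\label{prop:density}
Suppose that the width is infinite and $\gamma\geq0$. For $z\in(0,1)$, let $U_z$ be a random set as in Proposition \ref{prop:exp}, such that for every finite $V$,
\begin{equation}
\label{eq:family}
\P(V\subset U_z\mid G)=\sum_{n\geq|V|}\pi_n(V)z^n,\qquad\text{with }\pi_n(V)\geq0\text{ and }\pi_{|V|}(V)>0.
\end{equation}
Then $m_{U_z}$ has infinite order for all but countably many $z$. In particular, $m$ has infinite order for all but countably many $\rho$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:exp}, the family $(m_{U_z})_z$ satisfies the assumption of Lemma \ref{lem:poles} with
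\[
g_n=\E\Big[\sum_{|V(\omega)|\leq n}\pi_n(V(\omega))f_\omega\Big].
\]
Let $\kappa^*_n$ be the largest rate which occurs, with positive probability, in a history with $|V(\omega)|\leq n$. By Lemma \ref{lem:geom}, for every $k$ some history has a rate at least $k$ times the smallest edge rate. Hence $\kappa^*_n\to\infty$, and $\kappa^*_n>\kappa^*_{n-1}$ for infinitely many $n$. For such $n$, histories with $|V(\omega)|<n$ have no pole at $-\kappa^*_n$, and Lemma \ref{lem:sign} applies to the others. So $-\kappa^*_n$ is a pole of $\hat g_n$. We obtain infinitely many distinct poles, and apply Lemma \ref{lem:poles} for each $d$. The last claim is the case $U_z=\U$ with $z=\rho$.
\end{proof}

\begin{prop}
\label{prop:intensity}
Let $\gamma>0$ and $\rho\in(0,1]$. For all but countably many intensities $c$, the order of $m$ is at least the width.
\end{prop}

\begin{proof}
At intensity $c$, the term of $\omega$ in \eqref{eq:exp} has transform
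\[
\rho^{|V(\omega)|}(-1)^{\br(\omega)}\lambda(\omega)\,c^\ell\prod_{j=0}^\ell\frac1{p+\gamma|B_j|+c\lambda(A_j,B_j)}.
\]
Expand in powers of $c$. The derivatives $m^{(k)}(0)$ are polynomials in $c$, so Lemma \ref{lem:poles} applies with $z=c$. The coefficient $g_n$ involves only histories of length at most $n$, each of which contributes poles only at the points $-\gamma|B_j|$. It is enough to show that $-k\gamma$ is a pole of some $\hat g_n$ for every integer $k\geq1$ not exceeding the width. For $k=1$, we have $\hat g_0=\rho/(p+\gamma)$.

Let $k\geq2$, and let $n$ be the least length of a history which occurs with positive probability and has $\max_j|B_j|\geq k$. It is finite by Lemma \ref{lem:geom}(ii). Only such histories of length exactly $n$ contribute to a pole of $\hat g_n$ at $-k\gamma$, and they do so through their lowest order term in $c$. Let $\omega$ be one of them. Clearly $\br(\omega)\geq k-1$. The two parts of Lemma \ref{lem:geom} provide a history with support in $V(\omega)$ and exactly $k-1$ branchings which reaches $|B|=k$. By \eqref{eq:parity} and minimality, $\br(\omega)=k-1$. It follows that $\max_j|B_j|=k$ and $|V(\omega)|=n+2-k$. Lemma \ref{lem:sign}, with $\gamma|B_j|$ in place of $\kappa_j$, shows that $-k\gamma$ is a pole of $\hat g_n$.
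\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

\subsubsection{Necessity}

Assume (i), for an arbitrary random rooted network. By Lemma \ref{lem:lin}, $Z_1$ and $i_1$ have order at most $d$ for all $c$ and $\rho$. Also, $0\leq i_1\leq Z_1$.

First fix $c=1$ and let $\rho\to0$. A path with $k$ edges lies in $\U$ with probability $\rho^{k+1}$, so $\rho\leq g(t)\leq\rho\e^{\rho\Lambda t}$. Equation \eqref{eq:lin} and Gronwall's lemma give $Z_1/\rho\to1$ locally uniformly, and thus $i_1/\rho\to\bnu$. By (O1) and (O2), $\nu$ is matrix-exponential.

Next fix $\rho$ and let $c\to\infty$, indicating the intensity by a superscript. Multiplying time by $c$ restores the original rates and replaces $D_v$ by $cD_v$. Hence $g^c(t/c)$ increases to $g^\infty(t)\leq\e^{\Lambda t}$, where $g^\infty$ is the function $g=m$ of the model with $\gamma=0$. Since
\[
Z^c_1(t/c)=g^c(t/c)+\frac\beta c\int_0^tg^c\big((t-a)/c\big)\,i^c_1(a/c)\,da,
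\]
we also have $Z^c_1(t/c)\to g^\infty(t)$. By (O1), $\ord g^\infty\leq d$ for every $\rho$. Proposition \ref{prop:density} with $\gamma=0$ shows that the width is finite, and Lemma \ref{lem:ladder} that all blocks are almost surely finite.

\subsubsection{Sufficiency}
\label{sec:suff}

Assume (ii), with $(G,o)$ of finite type.

\textbf{Step 1.} We may assume that all structures are finite. Indeed, discard those which never occur. Each remaining one is a tree of finite blocks, and has finitely many orbits of pairs made of a block and one of its vertices. Use these orbits as the new structures and as the new types. A vertex created within a block then receives the other blocks of the old structure which contain it. It also receives the blocks containing the root in each old structure that it draws, and so does $o$. This generates the same network.

\textbf{Step 2.} Let $u=\beta i$ and $\theta(t)=\rho(1-\varepsilon)\exp(-\int_0^tu)$. Consider $\Gamma_l$ together with all descendants of its non-root vertices. Run the epidemic with global contacts at rate $u$ on this network, except that its root is initially susceptible and receives no global contacts. Let $\varphi_l(t)\geq\e^{-\Lambda t}$ be the probability that this root, say $v$, is still susceptible at time $t$. Then
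\begin{equation}
\label{eq:phi}
\varphi_l'(t)=-\sum_w\lambda_{vw}\P(v\text{ is susceptible and }w\text{ is infectious at time }t),
\end{equation}
and the right-hand side is continuous because $\nu$ has no atoms.

Take a vertex of type $j$, in the network formed by itself and its descendants. The copies glued to it act on it independently, so it is susceptible at time $t$ with probability $\theta(t)\psi_j(\varphi(t))$, where $\varphi=(\varphi_1,\dots,\varphi_q)$. In particular,
\begin{equation}
\label{eq:s}
s=\theta\,\psi_{j(o)}(\varphi),
\end{equation}
where $j(v)$ denotes the type of $v$. A self-avoiding path from a descendant of $v\in\Gamma_l$ to $\Gamma_l$ enters through $v$ and then stays in $\Gamma_l$. The times of these arrivals are independent for distinct $v$, and independent of the infectious periods and contacts within $\Gamma_l$. The epidemic on $\Gamma_l$ is therefore a finite \emph{SIR} epidemic with independent initial states, in which a non-root vertex $v$ is infected from outside at the deterministic rate
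\begin{equation}
\label{eq:h}
h_v=\beta i-\frac{\nabla\psi_{j(v)}(\varphi)\cdot\varphi'}{\psi_{j(v)}(\varphi)}.
\end{equation}
For the root, $h_v=0$.

\textbf{Step 3.} Let $\V$ be the span of the translates of $\bnu$. It is finite dimensional and stable under differentiation. For disjoint, possibly empty sets $A,B\subset\Gamma_l$ and $\tau\in\R_+^B$, let $x^l_{A,B}(t;\tau)$ be the probability that $A$ is susceptible at time $t$, and that each $w\in B$ is infectious with remaining period larger than $\tau_w$. Given the infections and recoveries up to $t$, the remaining periods are independent with tails $\bnu(a_w+\cdot)/\bnu(a_w)$, where $a_w$ is the age of infection. Hence $x^l_{A,B}(t;\cdot)\in\V^{\otimes B}$. If the times $t+\tau_w$ are held fixed, the indicator of this event changes only at infections. Its compensator gives, with $w$ ranging over $\Gamma_l\setminus(A\cup B)$,
\begin{align*}
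\partial_tx^l_{A,B}={}&\Big(\sum_{v\in B}\partial_{\tau_v}-\sum_{v\in A}h_v-\lambda(A,B)\Big)x^l_{A,B}-\sum_w\lambda(A,w)\,x^l_{A,B+w}\big|_{\tau_w=0}\\
&+\sum_{v\in B}\bnu(\tau_v)\Big(\big(h_v+\lambda(v,B)\big)x^l_{A+v,B-v}+\sum_w\lambda_{vw}\,x^l_{A+v,B-v+w}\big|_{\tau_w=0}\Big).
\end{align*}
Similarly, the probability $y(t;\tau)$ that $o$ is infectious with remaining period larger than $\tau$ belongs to $\V$, and
\[
\partial_ty=\partial_\tau y-s'\,\bnu,\qquad i=y(t;0),\qquad\theta'=-\beta i\theta.
\]
By \eqref{eq:phi}, both $\varphi_l$ and $\varphi_l'$ are linear functions of the $x^l_{A,B}$. With \eqref{eq:s} and \eqref{eq:h}, we have a closed system in a finite dimensional space which depends on neither $c$ nor $\rho$. The vector field is rational, with positive denominators $\psi_j(\varphi)$, and affine in $\beta$. The initial condition is polynomial in $\varepsilon$, and it is an equilibrium when $\varepsilon=0$. We have not used that $\beta$ is constant, so the proof is complete. \qed

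\subsection{Proofs of Theorems \ref{thm:width} and \ref{thm:state}}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Suppose that there is an exact reduction of dimension $d$. By Lemma \ref{lem:lin} and (O2), $\hat\imath_1=P/Q$ with $\deg P<\deg Q\leq d$. As $i_1=m+\beta m*i_1$, we get $\hat m=P/(Q+\beta P)$, so that $\ord m\leq d$. The two claims now follow from Propositions \ref{prop:intensity} and \ref{prop:density}.
\end{proof}

In Theorem \ref{thm:state}, neither $c$ nor $\rho$ may be varied. We use instead the individuals who escape the outbreak. They form a random set satisfying \eqref{eq:family}, whose parameter $z$ is tuned by the global contact rate.

\begin{proof}[Proof of Theorem \ref{thm:state}]
\textbf{Step 1.} For $z\in(0,1)$, let
\[
g_z(t)=\E\big[N(t)z^{N(\infty)}\big],\qquad\text{where }z^\infty=0.
\]
We claim that this continuous function has infinite order for all but countably many $z$. Mark the vertices of $\U$ independently with probability $1-z$, and let $U_z$ be the set of $w\in\U$ such that $\dist_\U(v,w)=\infty$ for all marked $v$. If $o\in U_z$, any path in $\U$ which reaches $o$ in finite time lies in $U_z$. Hence
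\[
g_z(t)=\E\big[N(t)\mathbf 1_{\{o\in U_z\}}\big]=\E[N_{U_z}(t)].
\]
Let $V$ be finite. Making all passage times out of the vertices of $V$ infinite does not change whether $V\subset U_z$, and does not change $U_z$ when $V\subset U_z$. Thus, given $G$ and $U_z$, the variables attached to the vertices of $U_z$ are still independent with their original laws. We may therefore compute $\E[N_{U_z}]$ with independent copies of these variables.

Consider the susceptibility set of $V$ in the sense of \cite{BN}, that is, the set of $v$ with $\dist_\U(v,w)<\infty$ for some $w\in V$. Equation \eqref{eq:family} holds with $\pi_n(V)$ the probability, given $G$, that $V\subset\U$ and that this set has $n$ elements. Requiring that no neighbour of $V$ contacts $V$ gives
\[
\pi_{|V|}(V)\geq\rho^{|V|}\prod_{w\notin V}\frac\gamma{\gamma+\lambda(w,V)}>0.
\]
By Proposition \ref{prop:density}, $g_z-g_z*\nu$ has infinite order for all but countably many $z$. Its transform is $p\hat g_z(p)/(p+\gamma)$, so the claim follows from (O2).

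\textbf{Step 2.} Take a constant rate $\beta_0\in J$, and let $u=\beta_0i$. Since $r'=\gamma i$, we have $\gamma\int_0^\infty i=Z(\infty)\leq1$. Set $z=(1-\varepsilon)\exp(-\int_0^\infty u)\in(0,1)$. By \eqref{eq:Z}, $Y_u(t)\to z^{N(\infty)}$ as $t\to\infty$, and therefore
\[
\gamma\log\frac{1-\varepsilon}z=\beta_0\big(1-\E[z^{N(\infty)}]\big).
\]
So $z$ determines $\beta_0$, and takes uncountably many values as $\beta_0$ ranges over $J$. Fix $\beta_0$ such that $g_z$ has infinite order.

Let $d\geq1$. By (O1) and continuity, there are positive times $t_j,t'_k$, $0\leq j,k\leq d$, for which $(g_z(t_j+t'_k))_{j,k}$ is invertible. Choose $L$ larger than all of them. Approximating Dirac masses, we find continuous functions $\chi_k$ with compact support in $(0,L)$ such that the matrix
\[
M_{jk}=\int_0^L\chi_k(a)g_z(t_j+a)da
\]
is invertible. Let $\mathcal O$ be an open convex neighbourhood of $M$ consisting of invertible matrices.

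\textbf{Step 3.} For $T>L$ and $\alpha\in\R^{d+1}$, define $u_\alpha(t)=u(t)+\sum_k\alpha_k\chi_k(T-t)$ on $[0,T]$. For any rate of global contacts, the probability that $o$ is infectious is continuous in $t$ and at least $\rho\varepsilon\e^{-\gamma t}$. In particular, $u_\alpha>0$ for small $\alpha$. Write $Z_{\alpha,v}$ and $Y_{\alpha,v}$ for the quantities \eqref{eq:Z} when the rate is $u_\alpha$ on $[0,T]$ and a function $v\geq0$ afterwards. Then
\begin{equation}
\label{eq:jac}
\partial_{\alpha_k}Z_{\alpha,v}(T+t_j)=\E\Big[Y_{\alpha,v}(T+t_j)\int_0^L\chi_k(a)N(t_j+a)da\Big].
\end{equation}
For $\alpha=0$ and $v=u$, this tends to $M_{jk}$ as $T\to\infty$, by dominated convergence. Fix $T$ so large that the matrix \eqref{eq:jac} lies in $\mathcal O$. By dominated convergence again, it stays in $\mathcal O$ when $\alpha$ is small and $v$ is uniformly close to $u$ on $(T,T+L]$.

Let $\beta_\alpha=u_\alpha/i_{u_\alpha}$ on $[0,T]$. The map $\alpha\mapsto\beta_\alpha$ is continuous for the uniform norm by \eqref{eq:lip} below, and its value at $\alpha=0$ is the constant $\beta_0$. Hence $\beta_\alpha\in\mathcal C([0,T],J)$ for small $\alpha$. Continue $\beta_\alpha$ by the constant $\beta_0$ after $T$. The corresponding solution in Proposition \ref{prop:lln} equals $u_\alpha$ on $[0,T]$ and some $v_\alpha$ afterwards. By \eqref{eq:lip} and Gronwall's lemma, $v_\alpha\to u$ uniformly on $(T,T+L]$ as $\alpha\to0$.

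Suppose now that there is a $d$-dimensional state. By the Borsuk--Ulam theorem, every small sphere centred at the origin of $\R^{d+1}$ contains a point $\alpha$ with $x_T(\beta_\alpha)=x_T(\beta_{-\alpha})$. The two epidemic curves then coincide after $T$. Thus $v_\alpha=v_{-\alpha}$, and calling this function $v$,
\[
Z_{\alpha,v}(T+t_j)-Z_{-\alpha,v}(T+t_j)=0\qquad\text{for }0\leq j\leq d.
\]
The vector of left-hand sides equals $2\bar M\alpha$, where $\bar M$ is the average of \eqref{eq:jac} over the segment from $-\alpha$ to $\alpha$. For a small enough sphere, $\bar M\in\mathcal O$ is invertible. This contradicts $\alpha\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hw}}

\subsubsection{Derivation of the system}

We use Step 2 of Section \ref{sec:suff}. Let $\varphi_X$ be the average of the $\varphi_l$ over cliques of layer $X$, for the size-biased law, and let $\theta_X=\theta\varphi_{\overline X}$. Then $s=\theta\varphi_H\varphi_W=\theta_X\varphi_X$. In the clique of layer $X$ containing $o$, all members are infected from outside at rate $h=-\theta_X'/\theta_X$. Given its size $n$, its numbers $(S,I)$ of susceptible and infectious members form a Markov chain, with infections at rate $S(\lambda_XI+h)$ and recoveries at rate $\gamma I$. Denote the corresponding expectation by $\E_n$.

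The generator of this chain maps $f_a=(S)_ay^{S+I-a}$ to
\[
-ahf_a+\big(\gamma-(\gamma+a\lambda_X)y\big)I(S)_ay^{S+I-a-1},
\]
and $I(S)_ay^{S+I-a-1}=\partial_yf_a-f_{a+1}$. Hence the polynomials
\[
\Psi^X_a=\frac1{\bar n_X\theta_X^a}\sum_n\pi^X_n\E_n[f_a]
\]
satisfy $\partial_t\Psi^X_a=(\gamma-(\gamma+a\lambda_X)y)(\partial_y\Psi^X_a-\theta_X\Psi^X_{a+1})$, with the stated initial values. By symmetry between the members of the clique, $s=\theta_X\Psi^X_1(t,1)$. Thus $\varphi_X=\Psi^X_1(t,1)$, which gives \eqref{eq:hw}. At time $0$ we have $\Psi^X_1(0,1)=1$ and $\partial_y\Psi^X_a=\rho\Psi^X_{a+1}$, so the initial condition for $\varepsilon=0$ is an equilibrium. The conserved value of each $\Psi^X_a$, which is a form of Wald's identity \cite{Ball}, leaves $2+\sum_X\sum_a(n_X-a)=d_*$ variables.

\subsubsection{Minimality}

By Proposition \ref{prop:exp}, the coefficient of $\rho^n$ in $m$ is $g_n=\E[\sum_{|V(\omega)|=n}f_\omega]$. In particular, $\hat g_1=1/(p+\gamma)$. Let $a,b\geq1$ with $a+b\leq n_X$, and set $\kappa=b(\gamma+a\lambda_X)$. We claim that $-\kappa$ is a pole of $\hat g_{a+b}$.

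Let $(A,B)$ be a configuration of a history $\omega$, with $A\neq\emptyset$. By Lemma \ref{lem:geom}(i), any two edges between $A$ and $V(\omega)\setminus A$ lie on a common cycle. All these edges thus belong to one clique $Q$, say of layer $X'$, and $\kappa(A,B)=|B|(\gamma+|A\cap Q|\lambda_{X'})$. By independence of the rates, this equals $\kappa$ only if $X'=X$, $|B|=b$ and $|A\cap Q|=a$. When $|V(\omega)|=a+b$, this forces $V(\omega)=A\cup B\subset Q$. A history visits at most one such configuration, so the pole is at most simple. The residue of $\hat g_{a+b}$ at $-\kappa$ is therefore a positive multiple of
\[
R(\gamma,\lambda_X)=\sum_\omega(-1)^{\br(\omega)}\lambda(\omega)\prod_{j:\,(|A_j|,|B_j|)\neq(a,b)}\frac1{\kappa_j-\kappa},
\]
where the sum is over the histories in a clique of size $a+b$ which visit the sizes $(a,b)$. As $R$ is a rational function with rational coefficients, it is enough to show that it is not identically zero.

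Fix $\gamma$ and let $\lambda_X\to0$. After reaching the sizes $(a,b)$, a history can only make $b-1$ mergings. If it makes $k$ mergings beforehand, its length is $a+2b-2+k$, and each move contributes a factor of order $\lambda_X$. A factor $(\kappa_j-\kappa)^{-1}$ is of order $\lambda_X^{-1}$ if $|B_j|=b$, and of order one otherwise. The first case occurs at most once for each value of $|A_j|<a$, where the value $0$ is possible only if $b=1$. The dominant terms are thus those with $k=0$ in which all of these values occur. They come from the histories made of one step, $b-1$ branchings, $a-1$ steps and $b-1$ mergings, in this order. These terms are all equal and non-zero. Hence $R\not\equiv0$, and the claim is proved.

Together with $-\gamma$, we have found $d_*-1$ distinct non-zero poles of the $\hat g_n$. Now
\[
r_1(t)=\gamma\int_0^ti_1,\qquad i_1=\sum_{k\geq1}\beta^{k-1}m^{*k}.
\]
The derivatives of $r_1$ at $0$ are therefore polynomials in $\rho$. The coefficient of $\rho^n$ in $r_1$ has transform $(\gamma/p)(\hat g_n+P_n)$, where $P_n$ is a polynomial in $\hat g_1,\dots,\hat g_{n-1}$ and $P_1=0$. Each of our $d_*-1$ poles is a pole of this transform for the least $n$ such that it is a pole of $\hat g_n$. In addition, $0$ is a pole for $n=1$. By Lemma \ref{lem:poles}, $\ord r_1\geq d_*$ for all but countably many $\rho$, and Lemma \ref{lem:lin} completes the proof. \qed

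%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Discussion}

Among networks of finite type, an exact reduction exists only when factorisation at cut vertices already provides one. What matters is how loops overlap, and not how many there are. For instance, take households and workplaces of size four. If they are formed independently, Theorem \ref{thm:hw} describes the Markovian epidemic by $14$ equations. If instead the households are the squares $\{0,1\}^2+2\Z^2$ and the workplaces are their translates by $(1,1)$, each individual has the same neighbourhood as before, but Theorem \ref{thm:state} shows that no finite number of equations suffices.
\smallskip

Some finiteness assumption on the law of the network is needed in the converse part of Theorem \ref{thm:class}. On a tree with a single rate $\lambda$, histories have no branchings, and
\[
\hat m(p)=\frac\rho{p+\gamma}\sum_{k\geq0}c_k\Big(\frac{\rho\lambda}{p+\gamma+\lambda}\Big)^k,
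\]
where $c_k$ is the mean number of vertices at distance $k$ from the root. An exact reduction thus requires $\sum_kc_kx^k$ to be rational. This fails for a population made of disjoint paths of Poisson lengths, although all its blocks are finite.
\smallskip

Several questions remain open. We do not know whether the countable exceptional sets of Theorem \ref{thm:width} are empty when the width is infinite, nor whether Theorem \ref{thm:state} holds for every infectious period distribution. Latent periods and unbounded degrees are not covered either. Finally, since only approximate closures are available on lattices, it would be useful to know how many equations a given accuracy requires.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Proposition \ref{prop:lln}}

For $u,\tilde u\geq0$, Equation \eqref{eq:Z} and the bound $\E[N(t)]\leq\e^{\Lambda t}$ give
\begin{equation}
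\label{eq:lip}
|i_u(t)-i_{\tilde u}(t)|\leq2\e^{\Lambda t}\int_0^t|u-\tilde u|.
\end{equation}
As $0\leq i_u\leq1$, Picard iteration and Gronwall's lemma yield existence and uniqueness of $u$.

Fix $T>0$. On $G_K$, use the variables $D$ and $\xi$ as above, and give each vertex an independent Poisson process of unit intensity on $\R_+^2$. In the true epidemic, with proportions $(s_K,i_K)$, an atom $(t,y)$ is a global contact if $y\leq\beta(t)i_K(t-)$. In an auxiliary epidemic with the same initial state, with proportions $(\tilde s_K,\tilde\imath_K)$, it is a global contact if $y\leq u(t)$.

Up to time $T$, the auxiliary state of a vertex equals the one computed within its ball of radius $R$, except with probability at most $(\Lambda T)^R/R!$. Given $G_K$, states computed within disjoint balls are independent. Bounded degrees, local convergence and Chebyshev's inequality thus show, letting $K\to\infty$ and then $R\to\infty$, that $(\tilde s_K,\tilde\imath_K)(t)\to(s,i)(t)$ in $L^1$ for each $t\leq T$.

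Let $M_v$ be the number of vertices within passage time $T$ from $v$, and $M=K^{-1}\sum_vM_v$, so that $\E[M]\leq\e^{\Lambda T}$. Let $\mathcal H$ be generated by everything except the Poisson processes. Let $\delta(t)$ be the conditional expectation, given $\mathcal H$, of the proportion of vertices whose states differ in the two epidemics at time $t$. Each such vertex is within passage time $T$ from a vertex which, by time $t$, has received a global contact in only one of them. Hence
\[
\delta(t)\leq M\int_0^t\beta(a)\Big(\delta(a)+\E\big[|\tilde\imath_K(a)-i(a)|\,\big|\,\mathcal H\big]\Big)da.
\]
Since $M$ is bounded in probability, Gronwall's lemma gives $\delta(t)\to0$ in probability, and the proposition follows. \qed

\end{document}
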